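\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\C}{\mathbb C}\newcommand{\G}{\mathbb G}\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}\newcommand{\cN}{\mathcal N}\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Eff}{Eff}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}

\begin{document}
\title{Log Fano blow-ups of Grassmannians and Mori dream spaces}
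\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G(r,n)_k$ be the blow-up of the Grassmannian $\G(r,n)$ at $k$ very general points. We prove that it is log Fano, hence a Mori dream space, whenever $k\dim\G(r,n)\leq(n+1)^2$. If $r+1$ and $n+1$ are coprime, we show that it is log Fano if and only if $k(\dim\G(r,n)-1)<(n+1)^2$. For each of the other Grassmannians we decide the question for all but at most seven values of $k$. Furthermore, we prove that the effective cone is not finitely generated when $k(\dim\G(r,n)-1)=(n+1)^2$, and we classify the Mori dream spaces $\G(1,n)_k$ with $n$ even.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A smooth projective variety with finitely generated Picard group is a \textit{Mori dream space} exactly when its Cox ring is finitely generated \cite{HK00}. The main examples are the \textit{log Fano} varieties \cite[Corollary 1.3.2]{BCHM10}, that is, those carrying an effective $\Q$-divisor $\Delta$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample.

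For the blow-up of $\P^n$ at $k$ very general points the two properties are equivalent, and the classification in \cite{Mu01,CT06,AM16} amounts to the inequality $k(n-1)<(n+1)^2$. A. Massarenti and R. Rischter asked for an analogous classification for Grassmannians \cite{MR18}. For $r\geq1$ they proved that the blow-up of $\G(r,n)$ at $k$ general points is a Mori dream space in the following cases:
\begin{itemize}
\item[-] $k=1$;
\item[-] $k=2$, and $r\leq2$ or $n\in\{2r+1,2r+2\}$;
\item[-] $k=3$, and $r=1$, $n\geq 4$, or $(r,n)=(2,8)$;
\item[-] $k=4$, and $(r,n)\in\{(1,4),(1,7)\}$.
\end{itemize}
The Cox ring for $k=1$ was then computed in \cite{LMR}.

\begin{Notation}
We work over $\C$. We assume $n\geq 2r+1$ and $n\geq2$, and we set
$$a=r+1,\qquad b=n-r,\qquad N=a+b=n+1.$$
Thus $\G(r,n)$ has dimension $ab$ and parametrizes the $a$-dimensional subspaces of a vector space $V$ of dimension $N$. We denote by $\G(r,n)_k$, or simply by $X_k$, its blow-up at $k$ very general points $p_i=[U_i]$. If $H$ is the Pl\"ucker class and $E_1,\dots,E_k$ are the exceptional divisors, then $-K_{X_k}=NH-(ab-1)\sum E_i$.
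\end{Notation}

\begin{thm}\label{main1}
The following statements hold.
\begin{itemize}
\item[(i)] If $kab\leq N^2$ then $\G(r,n)_k$ is log Fano, and hence a Mori dream space. In particular this holds if $k\leq4$, and if $k\leq N/a+1$.
\item[(ii)] If $a$ and $b$ are coprime then
$$\G(r,n)_k\text{ is log Fano}\iff -K_{\G(r,n)_k}\text{ is big}\iff k(ab-1)<N^2.$$
\item[(iii)] For any $r,n$, if $\G(r,n)_k$ is log Fano then $k(ab-1)<2N^2$ and $k\leq N/a+8$.
\end{itemize}
\end{thm}

Part (i) contains the whole list above. Part (ii) extends the classification for projective spaces, which is the case $a=1$ and which we take as known. The next result concerns the boundary of the inequality in (ii).

\begin{thm}\label{main2}
If $k(ab-1)=N^2$ then $\Eff(\G(r,n)_k)$ is not finitely generated. The same holds for $\G(r,n+j(r+1))_{k'}$ whenever $j\geq0$ and $k'\geq k+j$. In particular these varieties are not Mori dream spaces.
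\end{thm}

The equation holds precisely when $a,b$ are consecutive terms of one of the infinite sequences
$$2,3,7,18,\dots\ (k=5),\qquad 1,3,17,99,\dots\ (k=8),\qquad 1,2,13,89,\dots\ \text{ or }\ 1,5,34,233,\dots\ (k=9),$$
which satisfy $x_{j+1}=(k-2)x_j-x_{j-1}$. The first case is $\G(1,4)_5$. The conclusion for $\G(1,4)_6$ was obtained by J. Kopper assuming the Segre--Harbourne--Gimigliano--Hirschowitz conjecture for ten points \cite[Theorem 6.5]{Ko16}. Together, the two theorems settle the problem for lines in a projective space of even dimension.

\begin{Corollary}\label{main3}
Let $m\geq2$. Then $\G(1,2m)_k$ is a Mori dream space if and only if it is log Fano, if and only if
\begin{itemize}
\item[-] either $m\leq6$ and $k\leq m+2$; or
\item[-] $m\geq7$ and $k\leq m+1$.
\end{itemize}
\end{Corollary}

We do not obtain the full classification of Mori dream spaces $\G(r,n)_k$. What remains open is recorded in Remark \ref{quadric} and Question \ref{question}.

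The idea of viewing a blow-up of $\P^n$ as a moduli space of rank two bundles on the Gale dual variety is due to S. Mukai \cite{Mu05}, building on \cite{Ba91}, and it is developed in \cite{CCF19,ACKM26}. Here we iterate the Gale transform, in the form of the Coxeter functor of \cite{BGP73}, and obtain quiver representations or bundles of arbitrary rank. The upper bounds come from elliptic curves with semistable normal bundle. In $\P^n$ such curves were found by L. Ein and R. Lazarsfeld \cite{EL92}; see also \cite{CS}.

\subsection*{Organization of the paper}
Section \ref{prel} collects facts on Cox rings and describes $X_k$ by means of the subspace quiver. Sections \ref{quiv} and \ref{bund} produce the log Fano blow-ups. In Section \ref{ell} we bound the effective cone and prove Theorem \ref{main1}. In Section \ref{crit} we prove Theorem \ref{main2} and Corollary \ref{main3}.

\section{Log Fano varieties, Cox rings and the Gale transform}\label{prel}
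\subsection{Log Fano varieties and Cox rings}
Let $X$ be a smooth projective rational variety. We will use three facts.
\begin{itemize}
\item[(F1)] $X$ is log Fano if and only if $\Cox(X)$ is finitely generated with rational singularities. This is \cite[Theorem 1.1]{GOST15}, which is stated with log terminal singularities. The two conditions agree because $\Cox(X)$ is factorial.
\item[(F2)] If a reductive group acts on a finitely generated algebra with rational singularities, then the ring of invariants has the same two properties \cite{Bo87}.
\item[(F3)] If $X$ minus a closed subset of codimension at least two is isomorphic to an open subset of a smooth log Fano variety, then $X$ is log Fano. Indeed, being log Fano is equivalent to having a big klt boundary $\Delta\sim_\Q-K$, and such a boundary pushes forward along birational contractions.
\end{itemize}

\begin{Remark}\label{order}
A section of $\cO(d)$ on $\G(r,n)$ is an $SL_a$-invariant form of degree $ad$ on $\Hom(\C^a,V)$. If $V=U\oplus U'$, its multiplicity at $[U]$ is its lowest degree in the variables of $\Hom(\C^a,U')$.
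\end{Remark}

\begin{Lemma}\label{proj}
If $\G(r,n)_{k+1}$ or $\G(r,n+a)_{k+1}$ is log Fano, or has finitely generated effective cone, then $\G(r,n)_k$ has the same property.
\end{Lemma}
\begin{proof}
By Remark \ref{order}, the sections of $\cO(d)$ on $\G(r,n+a)$ with multiplicity $ad$ at $p_{k+1}$ are the pull-backs under the projection to $\G(r,n)$ from $U_{k+1}$. This projection is smooth at $p_1,\dots,p_k$. Hence $\Cox(\G(r,n)_k)$ is the part of $\Cox(\G(r,n+a)_{k+1})$ in the degrees $dH-\sum m_iE_i$ with $m_{k+1}=ad$. It is also the part of $\Cox(\G(r,n)_{k+1})$ with $m_{k+1}=0$. In both cases it is the ring of invariants of a torus, so (F1) and (F2) apply, and its effective cone is a rational linear section of the larger one.
\end{proof}

\subsection{The Gale transform}
Assume $k\geq4$. A \textit{representation} $W$ is a collection of linear maps $W_i\to W_0$, $i=1,\dots,k$. For two representations, $\Hom(M,W)$ and $\Ext^1(M,W)$ are the kernel and the cokernel of
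\begin{equation}\label{cx}
\Hom(M_0,W_0)\oplus\bigoplus\Hom(M_i,W_i)\longrightarrow\bigoplus\Hom(M_i,W_0).
\end{equation}
We say that $W$ has \textit{type} $(s,t)$ if $\dim W_i=s$ for $i\geq1$ and $\dim W_0=s+t$. The subspaces $U_i\subset V$ form a representation of type $(a,b)$, again denoted by $V$.

Call $W$ \textit{admissible} if the images of any $k-1$ of the $W_i$ span $W_0$, or equivalently if $W$ has no projective summand. Then $K=\ker(\bigoplus W_i\to W_0)$ surjects onto each $W_i$, with kernel $K_i$, and we set $\Phi W=(K_i\subset K)$. This is the Coxeter functor of \cite{BGP73}.

It is inverted by $W_i=K/K_i$, $W_0=(\bigoplus W_i)/K$. Both constructions are exact and make sense in families. Hence $\Phi$ identifies the admissible representations of type $(s,t)$ with an open substack of the representations of type $((k-2)s-t,s)$, and it preserves $\Hom$ and $\Ext^1$ between admissible representations. A general $W$ of type $(s,t)$ is admissible if $(k-2)s\geq t$.

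Define $x_j$, $j\in\Z$, by $x_0=b$, $x_1=a$ and $x_{j-1}+x_{j+1}=(k-2)x_j$. As long as these numbers are positive, $\Phi^jV$ is a very general representation of type $(x_{j+1},x_j)$. For all $j$ we have
$$q:=N^2-kab=x_j^2+x_{j+1}^2-(k-2)x_jx_{j+1}=x_j^2-x_{j-1}x_{j+1}.$$
Note that $q+k=N^2-k(ab-1)$.

\begin{Lemma}\label{arith}
Assume $-k\leq q<0$. Then all the $x_j$ are positive. Let $x$ be a least term and $y$ the smaller of its neighbours. One of the following occurs:
\begin{itemize}
\item[-] $(x,y)=(1,1)$ and $q+k=4$;
\item[-] $(x,y)=(1,2)$, $6\leq k\leq8$ and $q+k=9-k$;
\item[-] $(x,y)=(2,2)$, $k=5$ and $q+k=1$;
\item[-] $(x,y,k)\in\{(1,2,9),(1,3,8),(2,3,5)\}$ and $q+k=0$.
\end{itemize}
The integers $a,b$ are coprime except in the third case.
\end{Lemma}
\begin{proof}
From $q=(a-b)^2-(k-4)ab$ we get $k\geq5$, and positivity follows from $x_{j-1}x_{j+1}=x_j^2-q>0$. We have $x\leq y\leq(k-2)x/2$, and in this range $-q=(k-2)xy-x^2-y^2$ is strictly increasing in $y$.

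For $x=1$ and $y=1,2,3$ it equals $k-4$, $2k-9$, $3k-16$, where $y=2$ requires $k\geq6$ and $y\geq3$ requires $k\geq8$. For $x\geq2$ it equals $(k-4)x^2$ at $y=x$, and $(k-4)x(x+1)-1\geq6k-25\geq k$ at $y=x+1$. This gives the list. Finally, $\gcd(a,b)=\gcd(x,y)$.
\end{proof}

Let $B\subset\C^k$ be the set of points with at most one vanishing coordinate. For $z\in B$ let $P_z$ be the representation with all spaces equal to $\C$ and with maps $z_1,\dots,z_k$. If no $z_i$ vanishes then $P_z$ is an injective object. If $z_i=0$ then $P_z=S_i\oplus R_i$, where $S_i$ is the simple injective representation at the vertex $i$ and $R_i=\Phi S_i$. Thus $P_z$ is preinjective. Since the quiver is not Dynkin, all the $\Phi^jP_z$ are admissible.

The spaces $\cV_z=\Hom(V,P_z)^*$ are the fibers of the vector bundle
$$\cV=V\otimes\cO_B+\sum z_i^{-1}U_i\otimes\cO_B.$$
If $V$ is admissible, then \eqref{cx} gives $\Hom(P_z,\Phi V)=0$ and
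\begin{equation}\label{ext}
\Ext^1(P_z,\Phi V)=\Big(\bigoplus U_i\Big)\Big/\{(z_iw_i): w\in K\}\cong\cV_z,\qquad (u_i)\mapsto\sum z_i^{-1}u_i.
\end{equation}
We consider pairs $(P_z,\epsilon)$ with $\epsilon\in\Hom(\C^a,\cV_z)$. An isomorphism of pairs consists of an isomorphism of representations and an element of $GL_a$ which together match the two maps $\epsilon$.

\begin{Lemma}\label{model}
There is an open set $Y$ of pairs which is a principal $(\C^*)^k\times GL_a$-bundle over $X_k$, with $E_i$ given by $z_i=0$. The points of $X_k$ are the isomorphism classes of pairs in $Y$, and these pairs have only scalar automorphisms.
\end{Lemma}
\begin{proof}
The torus $(\C^*)^k$ accounts for the isomorphisms between the $P_z$ which are the identity at the vertex $0$. If no $z_i$ vanishes then $\cV_z=V$, and we ask that $\epsilon$ be injective with image different from all the $U_i$. The quotient of this locus is $\G(r,n)\setminus\{p_1,\dots,p_k\}$.

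Near $z_i=0$ write $V=U_i\oplus U'$ and $\epsilon=(z_i^{-1}\epsilon_1,\epsilon_2)$, with $\epsilon_1,\epsilon_2$ regular. At $z_i=0$ we ask that $\epsilon_1$ be invertible and $\epsilon_2\neq0$. The image of $\epsilon$ is the graph of $z_iu$, where $u=\epsilon_2\epsilon_1^{-1}$. The quotient of this chart is $\{(z_i,u):u\neq0\}/\C^*$, with weights $(1,-1)$. This is the blow-up of $\Hom(U_i,U')$ at the origin.
\end{proof}

\section{Log Fano blow-ups and quiver representations}\label{quiv}
In this section we treat the case $q\geq0$.

\begin{Proposition}\label{rigid}
If $k\geq4$ and $kab<N^2$ then $X_k$ is log Fano.
\end{Proposition}
\begin{proof}
Here $a<b$, and $x_{j+1}=(x_j^2-q)/x_{j-1}<x_j$ as long as $0<x_j<x_{j-1}$. Let $j\geq0$ be the first index with $x_{j+2}\leq0$. Then $W=\Phi^jV$ is general of a type $(s,t)$ with $t\geq(k-2)s$. Setting $M=\Phi^jP_z$ we have $\cV_z=\Hom(W,M)^*$. We distinguish two cases.
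\begin{itemize}
\item[-] If $t\geq(k-1)s$ then $W_0=W'\oplus\bigoplus W_i$, and
$$\Hom(W,M)=\Hom(W',M_0)\oplus\bigoplus\Hom(W_i,M_i).$$
\item[-] Otherwise $\bigoplus W_i\to W_0$ is onto, and its kernel $K$ injects into each $W_i$. Write $W_i=K\oplus W_i'$. We replace $M$ by the equivalent datum of the maps $L\to M_i$, where $L=\ker(\bigoplus M_i\to M_0)$. Then
$$\Hom(W,M)=\Hom(K,L)\oplus\bigoplus\Hom(W_i',M_i).$$
\end{itemize}
In both cases the right-hand side depends on the vector spaces but not on the maps between them. Hence the pairs $(M,\epsilon)$ are points of a linear representation of a product of general linear groups. By Lemma \ref{model} and the openness of $\Phi$, those coming from $Y$ form an open subset $Y'$. Moreover $Y'\to X_k$ is a principal bundle under the connected reductive group $G$ obtained by dividing out the scalars.

The ring $\cO(Y')$ is a localization of a polynomial ring at one element. By (F2) the ring
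$$\cO(Y')^{[G,G]}=\bigoplus_{\chi}H^0(X_k,L_\chi)$$
is finitely generated with rational singularities. Here $\chi$ runs over the characters of $G$, and $L_\chi$ is the associated line bundle. Since $\Pic(Y')=0$, the map $\chi\mapsto L_\chi$ is onto $\Pic(X_k)$, and it splits because $\Pic(X_k)$ is free. So this ring is a Laurent polynomial ring over $\Cox(X_k)$, and we conclude by (F1).
\end{proof}

The equality $q=0$ forces $k=4$ and $a=b$, since $b/a$ is then a rational root of $x^2-(k-2)x+1$. For this case we use the degeneration of V. Popov \cite{Po87}.

\begin{Proposition}\label{tame}
$\G(r,2r+1)_4$ is log Fano for any $r\geq1$.
\end{Proposition}
\begin{proof}
Diagonalizing the cross-ratio of $U_1,\dots,U_4$, we write $V=V_1\oplus\dots\oplus V_a$ with $\dim V_j=2$, and $U_i=\bigoplus_j\ell_{ij}$ for lines $\ell_{ij}\subset V_j$. Let $Z$ be the blow-up of $(\P^1)^a$ at the four general points $p_i'=(\ell_{ij})_j$, with exceptional divisors $E_i'$. It is log Fano by \cite[Theorem 1.1]{LP17}, where it is called $X_{a+1,2,2}$.

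The group $G=\prod SL(V_j)$ acts on $R=\bigoplus_d H^0(\G(r,n),\cO(d))$. Write $R_d=\bigoplus_\lambda R_{d,\lambda}\otimes S_\lambda$ with $S_\lambda=H^0((\P^1)^a,\cO(\lambda))$. The ring of highest weight vectors
$$R^+=\bigoplus R_{d,\lambda}=\big(R\otimes\C[V_1\oplus\dots\oplus V_a]\big)^G$$
is finitely generated with rational singularities by (F2).

Take a one-parameter subgroup of $G$ with weight $-1$ on $U_i$ and weight $1$ on a complement. By Remark \ref{order}, and up to a common sign, terms of order $m$ at $p_i$ in $R_d$ have weight $2m-ad$, while terms of order $m'$ at $p_i'$ in $S_\lambda$ have weight $2m'-|\lambda|$. Hence
$$H^0\Big(X_4,dH-\sum m_iE_i\Big)=\bigoplus_\lambda R_{d,\lambda}\otimes H^0\Big(Z,\cO(\lambda)-\sum\big(m_i-\tfrac{ad-|\lambda|}{2}\big)E_i'\Big).$$
Filter $\Cox(X_4)$ increasingly by $|\lambda|$. In the associated graded ring only the Cartan products $S_\lambda\otimes S_{\lambda'}\to S_{\lambda+\lambda'}$ survive. So it is the ring of invariants of a torus acting on $R^+\otimes\Cox(Z)$, and it is finitely generated with rational singularities by (F1) and (F2). Both properties pass from the associated graded ring to $\Cox(X_4)$, the second by Elkik's deformation theorem \cite{El78}. We conclude by (F1).
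\end{proof}

\section{Log Fano blow-ups and vector bundles}\label{bund}
Throughout this section $a\geq2$, $\gcd(a,b)=1$ and $-k\leq q<0$. We identify $X_k$ with a family of simple bundles.

\subsection{The construction}
The sequence $x_j$ is convex and $x_0>x_1\geq2$. By Lemma \ref{arith} there is $j\geq1$ such that $W=\Phi^jV$ has one of the following types, and in the first row $j\geq2$.
\begin{center}
\begin{tabular}{cccc}
\hline
Type of $W$ & $k$ & $\Sigma_0$ & $A$\\ \hline
$(1,1)$ & $k\geq5$ & $\P^1$ & $\cO(1)$\\
$(2,1)$ & $6\leq k\leq9$ & $\P^2$ & $\cO(1)$\\
$(1,2)$ & $6\leq k\leq9$ & $\P^2$ & $T_{\P^2}(-1)$\\
$(3,1)$ & $8$ & $\P^1\times\P^1$ & $\cO(1,1)$\\
$(3,2)$ & $5$ & quintic del Pezzo surface in $\G(1,4)$ & dual tautological bundle\\ \hline
\end{tabular}
\end{center}
In each row $A$ is a globally generated exceptional bundle without higher cohomology, and $A^*$ has no cohomology; see \cite{KN98} for the last row. We may identify $W_0$ with $H^0(A)$, and $W_i$ with the sections vanishing at the $i$-th of $k$ very general points of $\Sigma_0$. In the last two rows this is because eight general points of $\P^3$ lie on a smooth quadric, and five general points of $\G(1,4)$ lie on a smooth linear section of dimension two.

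If $\Sigma_0$ is a surface, let $\Sigma$ be its blow-up at these points, with exceptional curves $\Gamma_i$. Then $K_\Sigma^2=q+k$, and there is a smooth curve $C\in|-K_\Sigma|$. For a representation $M$ set
$$\widetilde M=\coker\Big(\bigoplus M_i\otimes\cO\to M_0\otimes\cO\oplus\bigoplus M_i\otimes\cO(\Gamma_i)\Big).$$
If $\Sigma_0=\P^1$ we work instead with parabolic bundles, that is, bundles with a subspace of the fiber at each of the $k$ points. We give $A$ the zero subspaces. If the maps of $M$ are injective, we let $\widetilde M$ be $M_0\otimes\cO$ with the subspaces $M_i$. In both settings, comparing with \eqref{cx} we get
\begin{equation}\label{ff}
\RHom(\widetilde M,\widetilde{M'})=\RHom(M,M'),\quad \RHom(\widetilde M,A)=\RHom(M,W),\quad \RHom(A,\widetilde M)=0.
\end{equation}

Let $(P_z,\epsilon)\in Y$ and $M=\Phi^{j-1}P_z$. By \eqref{ext} and \eqref{ff} we have $\Hom(\widetilde M,A)=0$ and $\Ext^1(\widetilde M,A)=\cV_z$. So $\epsilon$ defines an extension
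$$0\to A^{\oplus a}\to F\to\widetilde M\to0.$$
The sheaf $F$ is locally free. This is clear when the maps of $M$ are injective. Otherwise $j=1$, $z_i=0$, and $\widetilde M$ is the sum of a line bundle and $\cO_{\Gamma_i}(-1)$. The extension class of the last summand is $\epsilon_1\neq0$, a nowhere vanishing section of $A^{\oplus a}|_{\Gamma_i}$, and the claim follows.

These bundles descend to a family $\mathcal F$ over $X_k$. Let $v$ be their numerical class. Set $\deg=-K_\Sigma\cdot c_1$ on $\Sigma$. On $\P^1$ let $\deg$ be twice the usual degree plus the sum of the dimensions of the marked subspaces. Slopes and stability refer to $\deg/\rk$, unless another polarization is named. Riemann--Roch gives
$$\langle u,u'\rangle:=\chi(u,u')-\chi(u',u)=\rk u\,\deg u'-\rk u'\,\deg u.$$
Setting $Z_i=\widetilde{\Phi^{j-1}R_i}$, from \eqref{cx} and \eqref{ff} we obtain
\begin{equation}\label{num}
\chi(v,v)=1-ab,\quad\chi(A,v)=a,\quad\langle A,v\rangle=N,\quad\chi(v,Z_i)=0,\quad\chi(Z_i,v)=1-ab.
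\end{equation}
The first two numbers are coprime, so $v$ is primitive.

\begin{Lemma}\label{open}
The family $\mathcal F$ identifies $X_k$ with an open subset of the moduli space of simple bundles of class $v$. On $\Sigma$, restriction maps $\Ext^1(F,F)$ onto the trace free part of $\Ext^1_C(F|_C,F|_C)$.
\end{Lemma}
\begin{proof}
Since $\Hom(A,\widetilde M)=\Hom(\widetilde M,A)=0$, isomorphisms between the bundles $F$ are the same as isomorphisms of pairs. By Lemma \ref{model} the bundles are simple and pairwise non-isomorphic. We have $\Ext^2(F,F)=0$, which on $\Sigma$ follows from Serre duality, because $F$ is simple and $-K_\Sigma$ is effective. So the moduli space is smooth of dimension $ab$ at $F$. An injective map between complex manifolds of the same dimension is an open embedding. The last claim follows from $H^2(\mathcal End_0F\otimes K_\Sigma)=H^0(\mathcal End_0F)^*=0$.
\end{proof}

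\subsection{The case $q+k>0$}
Now either we are on $\P^1$, or $\Sigma$ is a del Pezzo surface.

\begin{Lemma}\label{codim}
If $q+k>0$, the locus in $X_k$ where $F$ is not stable has codimension at least two.
\end{Lemma}
\begin{proof}
Let $D$ be a component of this locus, and $F$ a very general point of $D$. Take a saturated subsheaf $F_1\subset F$ of intermediate rank, with quotient $F_2$, which maximizes $\delta=\langle F_2,F_1\rangle\geq0$. By generic smoothness for the relative Quot scheme, we may assume that $F_1$ deforms along every tangent direction of $D$. Hence the codimension of $D$ is at least the rank of
$$\varphi:\Ext^1(F,F)\to\Ext^1(F_1,F_2).$$

First we reduce to the case in which all the groups $\Ext^2(F_s,F_t)$ vanish. On $\P^1$ this is automatic. On $\Sigma$, Lemma \ref{open} shows that $\varphi$ followed by restriction is onto $\Ext^1_C(F_1|_C,F_2|_C)$, which has dimension at least $\delta$. So we may assume $\delta\leq1$. By the maximality of $\delta$, all the Harder--Narasimhan slopes of $F_1$ and $F_2$ then differ from the slope of $F$ by at most $1/\rk F$. Since $\rk F\geq a+1\geq3$ and $K_\Sigma^2\geq1$, we get $\Hom(F_t,F_s\otimes K_\Sigma)=0$, as required.

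Now $\varphi$ is surjective. Since $F$ is simple, $\Hom(F_2,F_1)=0$ and $\Ext^1(F_2,F_1)\neq0$. Therefore
$$\rk\varphi\geq-\chi(F_1,F_2)=\delta-\chi(F_2,F_1)\geq\delta+1.$$

It remains to consider $\delta=0$. Then $h=\gcd(\rk v,\deg v)>1$. By \eqref{num}, $h$ divides $N$ and $ab-1$. Hence it divides both $q+k\leq4$ and $a^2+1$, which forces $h=2$. So $w=([F_1]-[F_2])/2$ has rank and degree zero. We have $\chi(w,w)\geq0$: on $\P^1$ it is a sum of squares, and on $\Sigma$ it equals $-c_1(w)^2$ and the Hodge index theorem applies. Since $ab\geq6$, we conclude that
$$\rk\varphi\geq-\chi\big(\tfrac v2+w,\tfrac v2-w\big)=\tfrac{ab-1}{4}+\chi(w,w)>1.\qedhere$$
\end{proof}

\begin{Proposition}\label{wild}
If $a\geq2$, $\gcd(a,b)=1$ and $k(ab-1)<N^2<kab$, then $X_k$ is log Fano.
\end{Proposition}
\begin{proof}
Our stability is given by the polarization $-K_\Sigma$, or by the parabolic weights $(0,\frac12)$. Choose a generic polarization, or generic weights, very close to these. As $v$ is primitive, the resulting moduli space of semistable objects of class $v$ is projective and consists of stable objects. It is smooth because their groups $\Ext^2$ vanish. By Lemma \ref{open}, one of its components $\mathcal M$ contains the stable locus of $X_k$ as an open subset. All the objects of $\mathcal M$ are semistable for the original slope.

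On $\Sigma$, the class $-K_{\mathcal M}$ is a positive multiple of the determinant class attached to $-K_\Sigma$. This class is semiample, and defines the map to the Donaldson--Uhlenbeck space, which separates slope stable bundles. See \cite[Sections 8.2 and 8.3]{HL10}, and compare \cite[Proposition 3.3]{BMW}.

On $\P^1$, a multiple of $-K_{\mathcal M}$ is the pull-back of the ample theta bundle on the moduli space with weights $(0,\frac12)$, and the map to that space is an embedding on the stable locus. See \cite{MS80,BR93,Pa96}, and compare \cite{MY}.

In both cases $-K_{\mathcal M}$ is nef and big, so $\mathcal M$ is log Fano. We conclude by Lemma \ref{codim} and (F3).
\end{proof}

\section{Elliptic curves and non log Fano blow-ups}\label{ell}
In this section $a,b$ are arbitrary. Set $c=1$ if they are coprime, and $c=2$ otherwise. Recall that a stable bundle of rank $\rho$ on an elliptic curve becomes a sum of copies of one line bundle after pull-back under multiplication by $\rho$, since its endomorphism bundle is the sum of the $\rho$-torsion line bundles \cite{At57}.

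\begin{Proposition}\label{curve}
There are an elliptic curve $C$ and an unramified map $f:C\to\G(r,n)$ of degree $cN$ whose normal bundle $\cN$ is semistable. If $c=1$, then $\cN$ is the pull-back of a stable bundle under an isogeny.
\end{Proposition}
\begin{proof}
Write $(a,b,N)=g(a',b',N')$ with $g=\gcd(a,b)$, and fix an elliptic curve $C_0$. The autoequivalences of $D^b(C_0)$ act on rank and degree through the whole of $SL_2(\Z)$, and preserve stable sheaves up to shift \cite[Chapter 14]{Pol03}. So there is one, $\Psi$, taking $\cO(-\alpha)$, $\cO_\beta$ and $\eta\in\Pic^0(C_0)$ to stable bundles $A_\alpha$, $B_\beta$ and $\cG_\eta$ of ranks $a'$, $b'$ and $N'$. Choose $\zeta\in\Pic^0(C_0)$ such that $\zeta^{N'}$ has order two, and define $\eta\neq\cO$ by $\cG_\eta=\cG_{\cO}\otimes\zeta$.

The tuples $(\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g)$ with $\cO(\sum\beta_j)\cong\eta(\sum\alpha_i)$ form an irreducible variety, on which the $\alpha_i$ and the $\beta_j$ can be permuted independently. Take a general tuple. As $\eta\neq\cO$, the section vanishing on $\sum\beta_j$ is uniquely a sum of sections $s_i\in H^0(\eta(\alpha_i))$. The natural map $\bigoplus\cO(-\alpha_i)\to\cO^g/\cO$, where $\cO$ is the diagonal, is surjective with kernel $\cO(-\sum\alpha_i)$. Together with the $s_i$ it gives an exact sequence
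$$0\to\bigoplus\cO(-\alpha_i)\to\cO^{g-1}\oplus\eta\to\bigoplus\cO_{\beta_j}\to0.$$
Applying $\Psi$ we get an exact sequence of vector bundles
$$0\to\bigoplus A_{\alpha_i}\to\cG_{\cO}^{\,g-1}\oplus\cG_\eta\to\bigoplus B_{\beta_j}\to0.$$

Let $\pi:C\to C_0$ be multiplication by $N'$ if $g=1$, and its composition with the double cover killing $\zeta^{N'}$ if $g>1$. It has degree $cN'^2$. The middle term pulls back to $V\otimes L$ for a line bundle $L$, so we obtain a map $f:C\to\G(r,n)$ with
$$f^*T_{\G(r,n)}=\pi^*T_0,\qquad T_0=\bigoplus_{i,j}A_{\alpha_i}^*\otimes B_{\beta_j}.$$
Each summand is semistable of degree $\chi(\cO(-\alpha_i),\cO_{\beta_j})=1$, hence stable. Thus $\pi^*T_0$ has degree $cN^2$, and $f$ has degree $cN$. For a general tuple the summands have distinct determinants.

The map $f$ is equivariant for a projective action of $\ker\pi$ on $V$. So $df$ descends to a nonzero section $\theta$ of $T_0$. If one component of $\theta$ vanished for all tuples, then by permuting the $\alpha_i$ and the $\beta_j$ all of them would. Hence all the components are nonzero. Moreover $\theta$ vanishes nowhere. Indeed, a zero at $t$ would force every summand to be $\cO(t)$, whereas the summands are distinct and $ab\geq2$. So $f$ is unramified and $\cN=\pi^*\cN_0$, where $\cN_0=T_0/\cO\theta$ has rank $ab-1$ and degree $g^2$.

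Suppose that $\cN_0$ has a quotient bundle of rank $\rho$ and degree $\delta$ with $\delta/\rho<g^2/(ab-1)$. This inequality and the semistability of $T_0$ give
$$0\leq\delta ab-g^2\rho<\delta<g^2.$$
Since $g^2$ divides $ab$, we get $\delta ab=g^2\rho$. So the quotient has the same slope as $T_0$, and it is the projection onto some of the summands. Such a projection does not kill $\theta$, a contradiction. Hence $\cN_0$ and $\cN$ are semistable. If $g=1$ then $\cN_0$ has degree one and is stable.
\end{proof}

\begin{Proposition}\label{bound}
Assume $k(ab-1)\geq cN^2$. Then every effective class $D=dH-\sum m_iE_i$ on $X_k$ satisfies
$$\ell(D):=k(ab-1)d-N\sum m_i\geq0.$$
In particular $-K_{X_k}$ is not big. If moreover $c=1$, $k(ab-1)=N^2$ and $\ell(D)=0$, then $m_1=\dots=m_k$.
\end{Proposition}
\begin{proof}
By semicontinuity we may specialize to $p_i=f(t_i)$, with $t_i\in C$ very general. Take a nonzero section of $\cO(d)$ with multiplicity at least $m_i$ at $p_i$, and let $m$ be its multiplicity along $f(C)$. Its leading term along the curve is a nonzero section of $S^m\cN^*\otimes f^*\cO(d)$, vanishing to order at least $m_i-m$ at $t_i$. This bundle is semistable of slope $\sigma=cNd-mcN^2/(ab-1)$. Hence $\sigma\geq0$ and $\sigma\geq\sum(m_i-m)$. The first inequality reads $m\leq d(ab-1)/N$, and the second then gives
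$$\sum m_i\leq cNd+m\Big(k-\frac{cN^2}{ab-1}\Big)\leq\frac{k(ab-1)d}{N}.$$
Since $\ell\neq0$ and $\ell(-K_{X_k})=0$, the class $-K_{X_k}$ is not big.

Under the last hypotheses $\sigma=\sum(m_i-m)$. Thus $S^m\cN^*\otimes f^*\cO(d)(-\sum(m_i-m)t_i)$ has slope zero and a nonzero section. After an isogeny it is a sum of copies of one line bundle, which must be trivial. So $\sum(m_i-m)t_i$ belongs to a countable subset of $\Pic(C)$ which does not depend on the $t_i$. As these points are very general, $m_i=m$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $4ab\leq N^2$, Lemma \ref{proj} reduces (i) to the case $k\geq4$, which is covered by Propositions \ref{rigid} and \ref{tame}. If $k\leq N/a+1$ then $kab\leq(N+a)(N-a)<N^2$.

Consider (ii). A log Fano variety has big anticanonical class, and bigness implies the inequality by Proposition \ref{bound}. The inequality implies that $X_k$ is log Fano by (i) and Proposition \ref{wild} if $a\geq2$, and by \cite[Theorem 1.3]{AM16} if $a=1$.

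The first inequality in (iii) follows from Proposition \ref{bound}. The second follows from (ii) if $a=1$. If $a\geq2$, write $b=b_0+ja$ with $a\leq b_0<2a$, so that $j\leq N/a-2$. We may assume $k\geq j$. By Lemma \ref{proj} and the first inequality,
$$k-j<\frac{2(a+b_0)^2}{ab_0-1}.$$
The right-hand side equals $32/3$ if $a=b_0=2$, and otherwise it is at most $9ab_0/(ab_0-1)<11$. Hence $k\leq j+10\leq N/a+8$.
\end{proof}

\begin{Remark}\label{quadric}
Coprimality cannot be dropped from (ii). On $\G(1,3)_6$, the six hyperplane sections through five of the points add up to $6H-5\sum E_i$. Hence $-K=\frac35(6H-5\sum E_i)+\frac25H$ is big, although $k(ab-1)=18>16=N^2$. For $\gcd(a,b)>1$, Theorem \ref{main1} leaves the log Fano property undecided for at most seven values of $k$.
\end{Remark}

\section{Blow-ups which are not Mori dream spaces}\label{crit}
Assume $a\geq2$ and $k(ab-1)=N^2$. By Lemma \ref{arith}, $a$ and $b$ are coprime, so the construction of Section \ref{bund} applies. The surface $\Sigma$ is now a blow-up of $\P^2$ at nine very general points, and $\kappa=-K_\Sigma$ is nef with $\kappa^2=0$. We will use the Weyl group of $\Sigma$ to produce effective divisors on $X_k$.

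\begin{Lemma}\label{irr}
The very general bundle $F$ in $X_k$ is slope stable with respect to $\kappa$. Any two $\kappa$-stable bundles of class $v$ are stable for a common ample class, and lie in an irreducible moduli space.
\end{Lemma}
\begin{proof}
By Lemma \ref{open}, $F|_C$ is very general among the bundles with its rank and determinant. By \cite{At57} it is a sum of stable bundles of equal slope, whose determinants are very general subject to having a fixed product. A saturated subsheaf of intermediate rank and of slope at least that of $F$ would restrict to a proper partial sum. But its determinant lies in the countable image of $\Pic(\Sigma)$ in $\Pic(C)$, which is impossible.

A $\kappa$-stable bundle is stable for $L+t\kappa$, with $L$ ample and $t\gg0$. So two of them are stable for a common generic ample class. By \eqref{num} the corresponding moduli space is smooth, projective and fine, of dimension $ab$.

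It is connected by \cite{Ma07}, whose argument is as follows. Let $\mathcal M$ be a component with universal sheaf $\mathcal E$, and let $G$ be any stable sheaf of class $v$. Then $\RHom(G,\mathcal E)$ is a two-term complex on $\mathcal M$ of rank $1-ab$, which degenerates only at $G$. By Porteous' formula $c_{ab}(-\RHom(G,\mathcal E))$ has degree one if $G\in\mathcal M$, and zero otherwise. This degree depends only on $v$, so $G\in\mathcal M$.
\end{proof}

For a class $u$ with $\chi(v,u)=0$ set $\lambda(u)=-c_1(\RHom(\mathcal F,u))\in\Pic(X_k)_\Q$. For $\Gamma\in\Pic(\Sigma)_\Q$ set $\mu(\Gamma)=\lambda(u)$, where $u$ is the unique such rational class of rank zero with $c_1(u)=\Gamma$. The map $\mu$ is linear. Put $\alpha=\Gamma_1-\Gamma_2$.

\begin{Lemma}\label{mu}
The class $\mu(\kappa)$ is proportional to $K_{X_k}$, and $\mu(\alpha)=\pm(E_1-E_2)$. If $L$ is ample and the general $F$ is slope stable for $L$, then $\mu(L)$ is $\Q$-effective.
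\end{Lemma}
\begin{proof}
The tangent bundle of $X_k$ is the relative $\Ext^1(\mathcal F,\mathcal F)$, so the first claim is the Grothendieck--Riemann--Roch computation in \cite[Section 8.3]{HL10}.

By \eqref{ff} we have $\RHom(F,Z_i)=\RHom(P_z,R_i)$, and the determinant of this complex is $z_i$. Hence $\lambda(Z_i)=E_i$. Since $\Phi$ changes the sign of $[S_1]-[S_2]$, the class $[Z_1]-[Z_2]$ has rank zero and first Chern class $\pm\alpha$. This gives the second claim.

Finally, by the Mehta--Ramanathan theorem $F$ is semistable on a general curve $\Gamma\in|mL|$ with $m\gg0$. By Faltings' criterion \cite{Fa93} there is a nonzero bundle $Z$ on $\Gamma$ with $\RHom(F,Z)=0$. The determinant of the two-term complex $\RHom(\mathcal F,Z)$ is then a nonzero section of $\lambda(Z)$, which is a positive multiple of $\mu(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{proj} it is enough to prove the first statement. For $a=1$ it is in \cite{Mu01}, so let $a\geq2$.

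The isometries
$$w_t(x)=x+t(x\cdot\kappa)\alpha+\big(t^2(x\cdot\kappa)-t(x\cdot\alpha)\big)\kappa,\qquad t\in\Z,$$
are translations in the Weyl group of $\Pic(\Sigma)$. Each of them is induced by an isomorphism of $\Sigma$ with another very general marked surface \cite[Chapter VI]{DO88}. We let them act on numerical classes of sheaves through $c_1$.

By Lemma \ref{irr}, and since there are countably many classes, we can fix an ample class $L$ such that the general $F$ is $L$-stable on a very general marked surface. Performing the construction of Section \ref{bund} with the marking changed by $w_t$, we get a bundle $F'$ on $\Sigma$ of class $w_tv$, which is stable for both $\kappa$ and $w_tL$.

Let $t$ be divisible by $\rk v$. Then $w_tc_1(v)-c_1(v)=(\rk v)D_t$ for an integral class $D_t$. The bundle $F'(-D_t)$ has the same rank, first Chern class and self-pairing $\chi$ as $v$, so its class is $v$. By Lemmas \ref{open} and \ref{irr} and the openness of stability, the general $F$ in $X_k$ is $w_tL$-stable. By Lemma \ref{mu} the class $\mu(w_tL)$ is $\Q$-effective, and
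$$\mu(w_tL)\equiv\mu(L)\pm t(L\cdot\kappa)(E_1-E_2)\pmod{\Q K_{X_k}}.$$

Assume that $\Eff(X_k)$ is finitely generated. Then the cone $\Eff(X_k)+\mathbb RK_{X_k}$ is rational polyhedral, hence closed. Since $L\cdot\kappa>0$, dividing by $|t|$ and letting $t\to\pm\infty$ we see that this cone contains $E_1-E_2$. So $E_1-E_2+xK_{X_k}$ is $\Q$-effective for some $x\in\Q$. This class satisfies $\ell=0$ and $m_1\neq m_2$, contradicting Proposition \ref{bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Here $a=2$ and $b=2m-1$ are coprime. The inequality $k(4m-3)<(2m+1)^2$ holds for $k\leq m+1$, and also for $k=m+2$ if $m\leq6$. So the listed blow-ups are log Fano by Theorem \ref{main1}. Theorem \ref{main2} applied to $\G(1,4)_5$ excludes $k\geq m+3$, and applied to $\G(1,14)_9$ it excludes $k=m+2$ for $m\geq7$.
\end{proof}

\begin{Question}\label{question}
Is every Mori dream space of the form $\G(r,n)_k$ log Fano?
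\end{Question}

A positive answer would turn Theorem \ref{main1}(ii) into a classification of Mori dream spaces for all coprime $a,b$.

\end{document}
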